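\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\cl}{\mathcal L}
\newcommand{\ck}{\mathcal K}
\newcommand{\cau}{\mathcal U}
\newcommand{\f}{\varphi}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\area}{\operatorname{area}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title{A short proof of statistical stability for\\
maps with non-uniform expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alves and Viana proved that the SRB measure of a smooth map with a
piecewise expanding induced map depends continuously on the map, in the
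$L^1$-norm, under three uniformity conditions. We give a short,
self-contained proof that needs no perturbation estimate for transfer
operators and no decomposition into minimal invariant sets.

The argument also shows that one of the three conditions, the continuity
of the return times, can be dropped, and that uniqueness of the SRB
measure need only be assumed for the unperturbed map.
\end{abstract}

\section{Introduction}

A dynamical system used as a model is never known exactly, so one wants
to know which of its features survive a small change in the law of
evolution. The structural stability of Andronov and Pontryagin \cite{AP}
asks that all orbits survive, up to a change of coordinates, and is
essentially confined to uniformly hyperbolic systems. Many other systems
are stable in a statistical sense: individual orbits may change
completely, while the long-run averages along most of them hardly move.

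To make this precise, let $\f\colon M\to M$ be a smooth map of a manifold.
The \emph{basin} $B(\mu)$ of a Borel probability measure $\mu$ is the set
of points $z$ such that
$$
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}g(\f^j(z))=\int g\,d\mu
$$
for every bounded continuous $g\colon M\to\RR$. One calls $\mu$ an
\emph{SRB measure} if its basin has positive Lebesgue measure. The map is
\emph{statistically stable} if this measure varies continuously when $\f$
is perturbed, and it is so \emph{in the strong sense} if the measures have
densities that vary continuously in $L^1$.

For piecewise expanding interval maps, results of this kind go back to
Keller \cite{K}. Alves and Viana \cite{AV} found a criterion for smooth
maps in any dimension that may have critical points but admit a piecewise
expanding induced map. They applied it to the maps of Viana \cite{V},
whose SRB measures had been constructed by Alves \cite{A}. The criterion
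underlies later work such as \cite{A2,AGL}. Multidimensional piecewise
expanding maps themselves are treated in \cite{APV} and, with a modulus of
continuity, in \cite{AE}.

Our purpose is to give a simpler proof of that criterion,
\cite[Theorem~A]{AV}. We keep from \cite{AV} the plan of combining
compactness with uniqueness, and the use of Sobolev's inequality to control
long returns. The rest is shortened as follows.
\begin{itemize}
\item In \cite[Lemmas 3.1 and 3.2]{AV} the transfer operators of two nearby
maps are compared on functions of bounded variation, by cutting the space
into domains of injectivity and a neighbourhood of the critical set. We
only need convergence on the indicator function of one small cube at a
time, and this follows from Scheff\'e's lemma \cite{S}. The resulting
Lemma~\ref{l.push} is an elementary case of known results on image
measures \cite{Da,ABP}.
\item In \cite[Section 2]{AV} ergodic measures come from a lower bound on
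the size of invariant sets and a finite decomposition into minimal ones.
We use instead the classical device of choosing an extreme point.
\item The Lasota--Yorke inequality, which \cite{AV} quotes from \cite{A},
is proved here in a few lines. The method is that of \cite{LY,GB,A}.
\end{itemize}
Only textbook facts are quoted without proof. The argument never compares
the induced maps of different systems, and this leads to the stronger
Theorem~\ref{t.B}, which we have not found in the literature.

\subsection{Statement of results}

Let $M$ be a $d$-dimensional Riemannian manifold with Lebesgue measure $m$.
Let $\f\colon M\to M$ be a $C^k$ map, $k\ge1$, and let $U$ be a compact
region with $\f(U)\subset U$. As in \cite{AV}, we fix a region $S\subset U$
and treat it as a bounded region of $\RR^d$, with the Euclidean metric. A
\emph{return map} $\phi\colon S\to S$ is given by a countable partition
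(mod~$0$) of $S$ into open domains $R_i$ and a function $h\ge1$, with a
constant integer value on each $R_i$, through $\phi(x)=\f^{h(x)}(x)$. We
assume the following.
\begin{itemize}
\item[(1)] Each $\partial R_i$ is piecewise $C^2$, with finite
$(d-1)$-dimensional volume.
\item[(2)] Each $\phi|R_i$ is a $C^2$ diffeomorphism, up to the boundary,
onto its image $\Omega_i$. We write $\psi_i$ for its inverse and
$w_i=|\det D\psi_i|$.
\item[(3)] There is $\sigma<1$ with $\|D\psi_i\|\le\sigma$ for all $i$.
\item[(4)] There is $K>0$ with $|\nabla w_i|\le Kw_i$ for all $i$.
\item[(5)] There are $\rho>0$ and $1\ge\beta>\sigma/(1-\sigma)$ such that
each $\partial\Omega_i$ has a tubular neighbourhood of size $\rho$ inside
$\Omega_i$, with angles at least $\arcsin\beta$.
\item[(6)] $h\in L^d(S)$.
\end{itemize}
In \cite{AV} condition (5) is given only in words, and the estimate drawn
from it is imported from \cite{A}. There $\beta$ measures the angle between
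the boundary and the fibres of the neighbourhood; see also \cite{APV}.
Accordingly, we take (5) to mean that there is a field $X$ of unit vectors
on $\partial\Omega_i$, of class $C^1$ on each smooth piece, such that
$\Psi(x,t)=x+tX(x)$ maps $\partial\Omega_i\times(0,\rho)$ injectively into
$\Omega_i$ and
\begin{equation}\label{e.collar}
\Jac\Psi(x,t)\ge\beta\,(1-t/\rho)^{d-1}\qquad\text{for }0\le t<\rho .
\end{equation}
At $t=0$ this is the bound on the angles. For $t>0$ it says that the fibres
converge no faster than the radii of a ball of radius $\rho$.

\begin{Remark}\label{r.collar}
The bound for $t>0$ follows from the one for $t=0$ when $d\le2$, as for the
maps of \cite{V}: the Jacobian determinant is then affine in $t$, and
injectivity prevents it from changing sign. It also follows, in any
dimension, if $\|DX\|\le\beta/\rho$ or if the neighbourhood is the usual
normal one. For other oblique fields with $d\ge3$ we do not derive it from
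injectivity, and count it as part of the meaning of ``size $\rho$''.

This loses nothing against the earlier proof. We use (5) only through the
trace inequality \eqref{e.trace}, in which any uniform constant may replace
$d/\rho$. That inequality is also the form in which (5) enters
\cite[Lemma~5.4]{A}, and hence \cite{AV}; see \cite[Section~3]{APV}.
\end{Remark}

Now let $\cau$ be an open set of $C^k$ maps with $\f(U)\subset U$, each of
which has a return map on $S$ satisfying (1)--(6), with return time $h_\f$.
The uniformity conditions at a map $\f_0\in\cau$ are:
\begin{itemize}
\item[(U1)] For each $j\ge1$,
$m\big(\{h_\f=j\}\,\triangle\,\{h_{\f_0}=j\}\big)\to0$ as $\f\to\f_0$.
\item[(U2)] For each $\epsilon>0$ there is $N$ such that
$\big\|\sum_{j\ge N}\chi_{\{h_\f>j\}}\big\|_d<\epsilon$ for all $\f$ in
some neighbourhood of $\f_0$.
\item[(U3)] The same $\sigma,K,\beta,\rho$ serve for all $\f$ in some
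neighbourhood of $\f_0$.
\end{itemize}
By an SRB measure \emph{in $S$} we mean one whose basin meets $S$ in a set
of positive Lebesgue measure. Such measures exist (Corollary~\ref{c.srb})
and are supported in $U$. So the uniqueness hypothesis below holds, in
particular, if there is only one SRB measure supported in $U$.

\begin{maintheorem}[Alves--Viana]\label{t.A}
Suppose that every $\f\in\cau$ has a unique SRB measure $\mu_\f$ in $S$.
Then
\begin{enumerate}
\item $\mu_\f$ is absolutely continuous with respect to $m$;
\item if $\f_0\in\cau$ satisfies (U1), (U2) and (U3), then
$\f\mapsto d\mu_\f/dm$ is continuous at $\f_0$ in the $L^1$-norm.
\end{enumerate}
\end{maintheorem}

One more estimate removes two of the hypotheses.

\begin{maintheorem}\label{t.B}
Suppose that $\f_0\in\cau$ satisfies (U2) and (U3) and has a unique SRB
measure in $S$. Then every $\f$ close to $\f_0$ has a unique SRB measure
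$\mu_\f$ in $S$, it is absolutely continuous, and $\f\mapsto d\mu_\f/dm$ is
continuous at $\f_0$ in the $L^1$-norm.
\end{maintheorem}

We do not repeat the verification of the hypotheses for the maps of
\cite{V}, which occupies the second half of \cite{AV}. By
Theorem~\ref{t.B}, stability near one such map requires no check of (U1),
and requires uniqueness for that map alone.

\section{Absolute continuity}\label{s.absolute}

In this section $\f\in\cau$ is fixed. Functions on $S$ are extended by zero
to $\RR^d$, and a \emph{density} is a non-negative function on $S$ with
integral $1$. The \emph{variation} of $f\in L^1(\RR^d)$ is
$$
\var(f)=\sup\Big\{\int f\operatorname{div}Y\,dm:\
Y\in C^1_c(\RR^d,\RR^d),\ |Y|\le1\Big\}.
$$
We use four standard facts. For the first three see \cite[Chapter~1]{G}.
The last is a consequence of the divergence theorem \cite[Chapter~5]{EG}.
\begin{itemize}
\item[(V1)] $\var$ is a lower semicontinuous seminorm on $L^1$. If
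$\var(f)<\infty$, there are smooth $f_n\to f$ in $L^1$ with
$\int|\nabla f_n|\,dm\to\var(f)$.
\item[(V2)] The functions on $S$ with $\|f\|_1\le C$ and $\var(f)\le C$ form
a compact subset of $L^1$.
\item[(V3)] $\|f\|_{d/(d-1)}\le c_d\var(f)$, where $c_d$ depends only on
$d$ and the exponent is $\infty$ if $d=1$.
\item[(V4)] If $\Omega$ is a bounded domain with boundary as in (1) and
$F\in C^1(\overline\Omega)$, then
$\var(F\chi_\Omega)\le\int_\Omega|\nabla F|\,dm+\int_{\partial\Omega}|F|$.
\end{itemize}

By (2), preimages of null sets under $\phi$ are null. So the $\phi$-orbit
of almost every point stays in $\bigcup_iR_i$, and the chain rule gives
\begin{equation}\label{e.regular}
\det D\f^j\ne0\quad\text{almost everywhere on $S$, for every }j\ge0 .
\end{equation}
The transfer operator of $\phi$ is
$$
\cl f=\sum_i(f\circ\psi_i)\,w_i\,\chi_{\Omega_i}.
$$
It satisfies $\phi_*(fm)=(\cl f)m$, so it maps densities to densities and
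does not increase the $L^1$-norm. We call a density \emph{invariant} if
$\cl f=f$.

\begin{Lemma}\label{l.trace}
For every $i$ and every $F\in C^1(\overline{\Omega}_i)$,
\begin{equation}\label{e.trace}
\beta\int_{\partial\Omega_i}|F|\le
\int_{\Omega_i}\Big(|\nabla F|+\frac d\rho|F|\Big)\,dm .
\end{equation}
\end{Lemma}

\begin{proof}
The function $t\mapsto(1-t/\rho)^dF(\Psi(x,t))$ equals $F(x)$ at $t=0$ and
vanishes at $t=\rho$. Integrating its derivative, we get
$$
|F(x)|\le\int_0^\rho(1-t/\rho)^{d-1}
\Big(|\nabla F|+\frac d\rho|F|\Big)(\Psi(x,t))\,dt .
$$
Multiply by $\beta$, integrate over $x\in\partial\Omega_i$, and change
variables using \eqref{e.collar} and the injectivity of $\Psi$.
\end{proof}

Put $\lambda=\sigma(1+1/\beta)$ and $b=K(1+1/\beta)+d/(\beta\rho)$. The
inequality $\beta>\sigma/(1-\sigma)$ says exactly that $\lambda<1$.

\begin{Lemma}\label{l.ly}
$\var(\cl f)\le\lambda\var(f)+b\|f\|_1$ for every $f\in L^1(S)$.
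\end{Lemma}

\begin{proof}
First let $f$ be smooth on $\RR^d$, and write $F_i=(f\circ\psi_i)w_i$. By
(3) and (4), $|\nabla F_i|\le\big((\sigma|\nabla f|+K|f|)\circ\psi_i\big)w_i$.
Using (V4), Lemma~\ref{l.trace} and the change of variables $\psi_i$,
\begin{align*}
\var(F_i\chi_{\Omega_i})
&\le\Big(1+\frac1\beta\Big)\int_{\Omega_i}|\nabla F_i|\,dm
+\frac{d}{\beta\rho}\int_{\Omega_i}|F_i|\,dm\\
&\le\int_{R_i}\big(\lambda|\nabla f|+b|f|\big)\,dm .
\end{align*}
Summing over $i$ gives $\var(\cl f)\le\int_S(\lambda|\nabla f|+b|f|)\,dm$.
The general case follows from (V1) and the continuity of $\cl$ in $L^1$.
\end{proof}

Let $C=1+b/(1-\lambda)$, and let $\ck$ be the set of densities with
variation at most $C$. By (V2) and (V3), $\ck$ is compact in $L^1$, and its
elements satisfy $\|f\|_{d/(d-1)}\le c_dC$.

\begin{Lemma}\label{l.compact}
For every density $f$, the averages $f_n=\frac1n\sum_{j<n}\cl^jf$
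accumulate in $L^1$ on some invariant density. Every invariant density
belongs to $\ck$.
\end{Lemma}

\begin{proof}
If $\var(f)<\infty$, then $\var(\cl^jf)\le\lambda^j\var(f)+C-1$ by
Lemma~\ref{l.ly}, so $f_n\in\ck$ for large $n$. Such densities are dense
among all densities, and averaging does not increase $L^1$-distances.
Hence $\operatorname{dist}(f_n,\ck)\to0$ for every density $f$. It follows
that $(f_n)_n$ has accumulation points and that they lie in $\ck$. They are
invariant because $\|\cl f_n-f_n\|_1\le2/n$. If $f$ is itself invariant,
then $f_n=f$, and so $f\in\ck$.
\end{proof}

With each invariant density $f$ we associate, as usual, the measure
\begin{equation}\label{e.tower}
f^*=\sum_{j\ge0}\f^j_*\big(f\chi_{\{h>j\}}\,m\big).
\end{equation}
It is supported in $U$, it satisfies $f^*\ge fm$, and it is absolutely
continuous by \eqref{e.regular}. Its mass $\int hf\,dm$ is at most
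$c_dC\|h\|_d<\infty$, by H\"older's inequality. It is $\f$-invariant, since
$$
\f_*f^*-f^*=\sum_{j\ge1}\f^j_*\big(f\chi_{\{h=j\}}\,m\big)-fm
=\phi_*(fm)-fm=0 .
$$

\begin{Proposition}\label{p.extreme}
Let $A\subset S$ be a Borel set with $m(A)>0$ and $\phi(A)\subset A$
(mod $0$). Then there is an invariant density $f$ such that
$\mu=f^*/f^*(M)$ is ergodic and $m(A\cap B(\mu))>0$.
\end{Proposition}

\begin{proof}
Consider the invariant densities that vanish outside $A$. By
Lemma~\ref{l.compact}, applied to $\chi_A/m(A)$, there is at least one, and
they form a closed convex subset of the compact set $\ck$. By the
Krein--Milman theorem this subset has an extreme point $f$. The measure
$fm$ is ergodic for $\phi$: otherwise its normalized restrictions to an
invariant set and to the complement would write $f$ as a proper convex
combination.

If $\f^{-1}(E)=E$, then $E\cap S$ is $\phi$-invariant and
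$f^*(E)=\int_{E\cap S}hf\,dm$. So $\mu(E)$ is $0$ or $1$, and $\mu$ is
ergodic. Birkhoff's theorem gives $\mu(B(\mu))=1$. As $fm\le f^*$, the
density $f$ vanishes almost everywhere outside $A\cap B(\mu)$, and so this
set has positive Lebesgue measure.
\end{proof}

The next corollary contains the first item of Theorem~\ref{t.A}.

\begin{Corollary}\label{c.srb}
The map $\f$ has an SRB measure in $S$. Every such measure $\mu$ equals
$f^*/f^*(M)$ for some invariant density $f$, and is ergodic and absolutely
continuous. If $\mu$ is the only one, then $m(S\setminus B(\mu))=0$.
\end{Corollary}

\begin{proof}
Basins satisfy $\f^{-1}(B(\mu))=B(\mu)$, and distinct measures have
disjoint basins. Apply Proposition~\ref{p.extreme} with $A=S$ for the first
assertion, and with $A=S\cap B(\mu)$ for the second. If
$A=S\setminus B(\mu)$ has positive measure, the proposition yields a second
SRB measure in $S$.
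\end{proof}

\section{Statistical stability}\label{s.stability}

We write $\|\cdot\|$ for the total variation norm. On absolutely continuous
measures it is the $L^1$-norm of the densities.

\begin{Lemma}\label{l.push}
Let $T_n\to T$ be maps from $S$ to $M$ converging in the $C^1$ sense, with
$\det DT\ne0$ almost everywhere. If $u_n\to u$ in $L^1(S)$, then
$$
\|(T_n)_*(u_nm)-T_*(um)\|\to0 .
$$
\end{Lemma}

\begin{proof}
Pushing forward is linear and does not increase the norm. So we may take
$u_n=u$, and we may restrict $u$ to any family that spans a dense subspace
of $L^1(S)$. The interior points of $S$ where $\det DT\ne0$ form an open
set of full measure. Hence it suffices to take $u=\chi_V$, where $V$ is an
open cube with closure in this set, so small that $T$ embeds $\overline V$.

For large $n$ the map $T_n$ also embeds $\overline V$. The two image
measures then have densities
$$
g_n=\frac{\chi_{T_n(V)}}{|\det DT_n|\circ(T_n|V)^{-1}}
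\quad\text{and}\quad
g=\frac{\chi_{T(V)}}{|\det DT|\circ(T|V)^{-1}} .
$$
By the inverse function theorem, $g_n\to g$ at every point of $T(V)$. Both
functions have integral $m(V)$, so
$\|g_n-g\|_1=2\int(g-g_n)^+\,dm$. This tends to zero by dominated
convergence.
\end{proof}

\begin{Proposition}\label{p.limit}
Suppose that $\f_0$ satisfies (U2) and (U3) and has a unique SRB measure
$\mu_0$ in $S$. Let $\f_n\to\f_0$ in $\cau$, write $h_n=h_{\f_n}$, and let
$\mu_n$ be any SRB measure of $\f_n$ in $S$. If $\chi_{\{h_n>j\}}$
converges in $L^1$ for each $j$, then $\|\mu_n-\mu_0\|\to0$.
\end{Proposition}

\begin{proof}
The hypotheses pass to subsequences, so it is enough to obtain convergence
along some subsequence. By Corollary~\ref{c.srb}, $\mu_n=\nu_n/\nu_n(M)$,
where
$$
\nu_n=\sum_{j\ge0}(\f_n^j)_*(u_{n,j}\,m),\qquad
u_{n,j}=f_n\chi_{\{h_n>j\}},
$$
and $f_n$ is an invariant density for the return map of $\f_n$. By (U3) and
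Lemma~\ref{l.compact}, for large $n$ all the $f_n$ lie in the same compact
set $\ck$. So we may assume that they converge in $L^1$. Then, for each
$j$, the products $u_{n,j}$ converge in $L^1$ to some $u_j\ge0$. Define
$$
\nu=\sum_{j\ge0}(\f_0^j)_*(u_j\,m).
$$

The series for $\nu_n$ converges term by term to the series for $\nu$, by
\eqref{e.regular} and Lemma~\ref{l.push}. To bound the tails, fix
$\epsilon>0$ and take $N$ as in (U2). For large $n$, H\"older's inequality
gives
$$
\sum_{j\ge N}\|u_{n,j}\|_1
=\int f_n\sum_{j\ge N}\chi_{\{h_n>j\}}\,dm\le c_dC\epsilon .
$$
By Fatou's lemma the same bound holds for $\sum_{j\ge N}\|u_j\|_1$. Hence
$\nu$ is finite and $\|\nu_n-\nu\|\to0$. In particular $\nu(M)\ge1$.

It remains to identify $\nu$. Let $g$ be bounded and continuous. We have
$\int g\circ\f_n\,d\nu_n=\int g\,d\nu_n$, and $g\circ\f_n\to g\circ\f_0$
uniformly on $U$. So $\nu$ is $\f_0$-invariant. By Corollary~\ref{c.srb}
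the invariant set $B(\mu_0)$ contains almost all of $S$, so it carries
every term in the series for $\nu$. By dominated convergence,
$$
\int g\,d\nu=\lim_{l\to\infty}\int\frac1l\sum_{j<l}g\circ\f_0^j\,d\nu
=\nu(M)\int g\,d\mu_0 .
$$
Thus $\nu/\nu(M)=\mu_0$, and $\|\mu_n-\mu_0\|\to0$.
\end{proof}

Since $\chi_{\{h_n>j\}}=\chi_S-\sum_{l\le j}\chi_{\{h_n=l\}}$, condition
(U1) gives the last hypothesis of Proposition~\ref{p.limit} for every
sequence $\f_n\to\f_0$. This proves the second item of Theorem~\ref{t.A}.

\section{Uniformity conditions}\label{s.uniformity}

In Proposition~\ref{p.limit} the return times $h_n$ need not converge to
$h_{\f_0}$: any limit will do. We now show that limits always exist, and
deduce Theorem~\ref{t.B}. We use the fact that an invertible linear map $P$
multiplies $(d-1)$-dimensional volume by at most $|\det P|\,\|P^{-1}\|$,
the product of its $d-1$ largest singular values.

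\begin{Lemma}\label{l.perimeter}
Let $\f\in\cau$ and $L=\sup_U\|D\f\|$. Then, for every $j\ge1$,
$$
\var\big(\chi_{\{h_\f=j\}}\big)\le L^j\,\beta^{-1}(K+d/\rho)\,m(S).
$$
\end{Lemma}

\begin{proof}
If $h_\f=j$ on $R_i$, then $\|(D\psi_i)^{-1}\|\le L^j$. By (V4), the fact
just recalled, and Lemma~\ref{l.trace} applied to $F=w_i$,
$$
\var(\chi_{R_i})\le\area(\partial R_i)\le L^j\int_{\partial\Omega_i}w_i
\le L^j\beta^{-1}(K+d/\rho)\int_{\Omega_i}w_i\,dm .
$$
The last integral is $m(R_i)$. Now sum over these $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}]
Let $\f_n\to\f_0$, and let $\mu_n$ be any SRB measure of $\f_n$ in $S$. By
(U3), the bound in Lemma~\ref{l.perimeter} is uniform for large $n$. By
(V2) and a diagonal argument, every subsequence has a further subsequence
along which $\chi_{\{h_n=j\}}$ converges in $L^1$ for each $j$.
Proposition~\ref{p.limit} applies to that subsequence. Hence
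$\|\mu_n-\mu_0\|\to0$ along the whole sequence.

Two distinct SRB measures in $S$ are ergodic, so they are mutually singular
and at distance $2$. They cannot both be close to $\mu_0$. So every $\f$
near $\f_0$ has at most one, and Corollary~\ref{c.srb} gives its existence
and absolute continuity.
\end{proof}

\begin{Remark}
In the arXiv version of \cite{AV}, the sentence introducing (5) speaks of
the images $\Omega_i$, while the displayed condition has the domains $R_i$.
Both theorems also hold under the second reading. Lemma~\ref{l.trace} is
then valid on $R_i$, which bounds $\area(\partial R_i)$ directly in
Lemma~\ref{l.perimeter}. In Lemma~\ref{l.ly} one applies it to $f$, after
noting that $\int_{\partial\Omega_i}|F_i|\le\sigma\int_{\partial R_i}|f|$
by the fact recalled above, with $P=D\phi$.
\end{Remark}

\end{document}
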